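# Ramsey goodness of complete multipartite graphs beyond chromatic surplus one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mi and Wang characterized the graphs $G$ of chromatic surplus one for which $K_{\alpha_1,\dots,\alpha_p,n}$ is $G$-good for all large $n$. We give a complete characterization for surplus one and two. It holds for every join $F+L_n$ of a fixed graph with a large graph whose components have bounded order. We also give a criterion for larger surplus that extends a theorem of Liu and Li. Finally, we show that two is the largest surplus for which a general effective characterization exists: for each fixed surplus $s\ge3$ the problem is undecidable, already for stars.

## 1. Introduction

Throughout, $G$ has $m$ vertices and chromatic number $k+1\ge2$. Its *surplus* $s=s(G)$ is the least size of a color class in a proper $(k+1)$-coloring. We write $+$ for the join, $\subseteq$ for subgraph containment, and $P_\ell$ for the path on $\ell$ vertices. The graph $K_j(m)$ is complete $j$-partite with parts of size $m$, and $K_0(m)$ has no vertices.

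Burr [1] proved that $r(G,H)\ge k(|H|-1)+s$ for every connected $H$ with $|H|\ge s$. If equality holds, $H$ is called *$G$-good*.

### Previous results

Following work of Burr, Faudree, Rousseau and Schelp [3] and of Burr and Faudree [2], the strongest characterizations of this kind that we know are the following. All assume $s(G)=1$.

* **Mi and Wang [8].** Let $t$ be the least positive integer that fails to divide some $\alpha_i$. Then $K_{\alpha_1,\dots,\alpha_p,n}$ is $G$-good for all large $n$ if and only if $G\subseteq mT+K_{k-1}(m)$ for every tree $T$ on $t$ vertices.
* **Liu and Li [7].** For $p\ge2$ and fixed $H$, the graph $K_p+nH$ is $G$-good for large $n$ if and only if $G\subseteq mK_2+K_{k-1}(m)$.
* **Mi and Wang [9]** settled the case $K_1+nH$, where the answer depends on the parity of $n|H|$.

In [9], Mi and Wang ask for analogous characterizations beyond surplus one, starting with $s(G)=2$.

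### Definitions

Fix a graph $F$ on $a\ge1$ vertices and an integer $c\ge1$. For each $n$, let $L_n$ be any $n$-vertex graph whose components have at most $c$ vertices. Put
$$H_n=F+L_n,\qquad h=a+n.$$
The setting of [8] is $F=K_{\alpha_1,\dots,\alpha_p}$ and $L_n=\overline{K_n}$.

A connected graph $Q$ *tiles* $\overline F$ if $\overline F$ has a spanning subgraph consisting of disjoint copies of $Q$. A *spine* in a graph $J$ is a set $A$ of $a$ vertices such that the complement of $J[A]$ contains $F$. We write $\partial A$ for the set of vertices outside $A$ with a neighbor in $A$.

A *petal over* a finite set $X$ is a nonempty connected graph $Q$ disjoint from $X$, together with some edges between $Q$ and $X$. The *sunflower* $S_w(Q)$ consists of $X$ and $w$ disjoint copies of $Q$, each attached to $X$ in the same way. Define
$$\beta(Q)=\min\{|\partial A| : A\text{ is a spine in }S_a(Q),\ A\cap X=\emptyset\}.$$
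Such spines exist, since we may take one vertex from each copy. Using more than $a$ copies does not change the minimum.

Given petals $Q_1,\dots,Q_k$ over the same set $X$, form a graph $[Q_1,\dots,Q_k]$ as follows. Take the sunflowers $S_m(Q_i)$, disjoint outside $X$, and call the sets $V(S_m(Q_i))\setminus X$ the *sides*. Add all edges between different sides.

We write $\Theta(\ell_1,\dots,\ell_k)$ for this graph when $X=\{u,v\}$ and each $Q_i$ is $P_{\ell_i}$, with its first vertex joined to $u$ and its last vertex joined to $v$.

### New results

**Theorem 1 (surplus one).** *Let $s(G)=1$. Then $H_n$ is $G$-good for all large $n$ if and only if $G\subseteq mQ+K_{k-1}(m)$ for every connected $Q$ that does not tile $\overline F$.*

For $F=K_{\alpha_1,\dots,\alpha_p}$, a connected $Q$ tiles $\overline F$ exactly when $|Q|$ divides every $\alpha_i$. So no $t$-vertex tree tiles $\overline F$, and every connected graph that does not tile $\overline F$ contains such a tree. Theorem 1 therefore contains the main theorem of [8].

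**Theorem 2 (surplus two).** *Let $s(G)=2$. Then $H_n$ is $G$-good for all large $n$ if and only if all of the following hold.*

* **(A)** *If $k\ge2$, then $G\subseteq mQ+mQ'+K_{k-2}(m)$ for all connected $Q,Q'$ that do not tile $\overline F$.*
* **(B)** *$G\subseteq S_m(Q)+K_{k-1}(m)$ for every petal $Q$ over a set of size at most one with $\beta(Q)\ge2$.*
* **(C)** *$G\subseteq\Theta(\ell_1,\dots,\ell_k)$ whenever $\ell_1\ge1$ and $1\le\ell_2,\dots,\ell_k\le a$.*

*The criteria in Theorems 1 and 2 can be decided by an algorithm with input $F,G$.*

Let $\operatorname{def}(\overline F)$ be the number of vertices missed by a maximum matching of $\overline F$. For $F=K_{\alpha_1,\dots,\alpha_p}$, this is the number of odd $\alpha_i$.

**Theorem 3 (larger surplus).** *Whatever the value of $s(G)$, if $G\subseteq mK_2+K_{k-1}(m)$, then $H_n$ is $G$-good for all large $n$. The converse holds if $s(G)\le\operatorname{def}(\overline F)$. If $s(G)<\operatorname{def}(\overline F)$, goodness for a single $n$ already implies the containment.*

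In particular, the Liu–Li characterization for $K_p+nH$ holds whenever $s(G)\le p-1$.

For $d\ge3$, let $s_d(F)$ be the minimum of $|\partial A|$ over spines in the infinite $d$-regular tree. Then $d\le s_d(F)\le ad$, so $s_d(K_1)=d$.

**Theorem 4 (undecidability).** *Fix any $F$ and any $d\ge3$. No algorithm decides, given a connected graph $G$ with $\chi(G)=d+2$ and $s(G)=s_d(F)$, whether $F+\overline{K_n}$ is $G$-good for all large $n$. In particular, for stars the problem is undecidable for each fixed surplus $s\ge3$.*

Thus no effective criterion covering all $\alpha_1,\dots,\alpha_p$ exists for any surplus above two. Likewise, for no single choice of $\alpha_1,\dots,\alpha_p$ is there an effective criterion covering all surpluses.

As in [8], we study goodness for all large $n$. When it fails, we do not in general determine the individual values of $n$ for which it holds.

### Examples

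For $F=K_1$, the condition $\beta(Q)\ge2$ says that every petal vertex has degree at least two. If $|X|\le1$, this forces a cycle in $Q\cup X$. Hence, for $s(G)=2$, all large stars are $G$-good if and only if $G\subseteq mK_2+mK_2+K_{k-2}(m)$ (when $k\ge2$) and $G\subseteq J+K_{k-1}(m)$ for every $J$ of the following forms:

* $m$ disjoint cycles of equal length;
* $m$ cycles of equal length that share one vertex and are otherwise disjoint;
* $m$ internally disjoint paths of equal length at least two with the same ends.

The tree condition of [8] is neither necessary nor sufficient at surplus two. Large stars are $(P_3\cup K_2)$-good by the list above, although $P_3\cup K_2\not\subseteq mK_2$.

In the other direction, $G=2P_3+\overline{K_5}$ satisfies the tree condition for $K_{2,n}$, but violates (C). In an embedding into $\Theta(2,2)$, two vertices of $\overline{K_5}$ would lie on the same side. Their common neighborhood consists of the other side and at most one of $u,v$, and this spans no $2P_3$.

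## 2. Necessity in Theorems 1–3

We describe colorings by their red graphs. Suppose that $J$ has $h-1+j$ vertices and that every spine in $J$ satisfies $|\partial A|\ge j$. Then every spine has at most $n-1$ common non-neighbors outside itself, so $\overline J$ contains no $H_n$. Call such a graph *safe*. Every graph on $h-1$ vertices is safe.

Since $H_n$ is connected, a red join of safe graphs has no blue $H_n$. If the join has $k(h-1)+s$ vertices and $H_n$ is $G$-good, the join must therefore contain $G$. A copy of $G$ meets at most $m$ copies of any repeated piece, so the following colorings give the stated containments.

**Theorem 1.** If $Q$ does not tile $\overline F$, no spine in a disjoint union of copies of $Q$ is a union of components. So $(h/|Q|)Q$ is safe when $|Q|$ divides $h$. Join it to $K_{k-1}(h-1)$.

**Theorem 2(A).** Take $h$ divisible by $|Q||Q'|$ and use $(h/|Q|)Q+(h/|Q'|)Q'+K_{k-2}(h-1)$.

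**Theorem 2(B).** If $X$ has no neighbor in $Q$, we may assume that $X$ is empty. Take $h+1=|S_w(Q)|$ with $w$ large. Spines avoiding $X$ have at least two neighbors, and spines meeting $X$ have at least $w-a\ge2$. So $S_w(Q)$ is safe. Join it to $K_{k-1}(h-1)$.

**Theorem 2(C).** Take $h-1$ large and divisible by every $\ell_i$. Form the red graph as in the definition of $\Theta$, with $(h-1)/\ell_i$ paths on the $i$th side $V_i$. It has $k(h-1)+2$ vertices. The red graph on each $V_i\cup\{u,v\}$ is 2-connected and has $h+1$ vertices, so it is safe.

Suppose there is a blue $H_n$, and let $A$ be the vertex set of its copy of $F$. If $A$ meets $V_i$, then the copy of $L_n$ lies in $V_i\cup\{u,v\}$. That copy meets $V_i$, so $A$ also lies in $V_i\cup\{u,v\}$. This contradicts safety.

Otherwise $A\subseteq\{u,v\}$, so $a\le2$. Since $\ell_i\le a$ for $i\ge2$, every vertex of $V_2\cup\dots\cup V_k$ has a red neighbor in $A$. The blue $H_n$ then lies in $V_1\cup\{u,v\}$, again a contradiction.

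**Theorem 3.** Let $J$ be a matching on $h-1+s$ vertices with at most one isolated vertex. A spine contains at most $(a-\operatorname{def}(\overline F))/2$ edges of $J$. So it has at least $\operatorname{def}(\overline F)$ neighbors if $|J|$ is even, and at least $\operatorname{def}(\overline F)-1$ in any case. The red graph $J+K_{k-1}(h-1)$ proves both converse statements. ∎

## 3. Stability

A *counterexample* is a coloring of $K_N$, where $N=k(h-1)+s$, with no red $G$ and no blue $H_n$. Its red graph is denoted by $R$. By Burr's bound, goodness fails for infinitely many $n$ exactly when counterexamples exist for infinitely many $n$. Asymptotic notation refers to such a sequence, with $F,G,c$ fixed.

**Lemma 5.** *There is a constant $C$, computable from $m,k,a$, such that large counterexamples have partitions $V_1,\dots,V_k$ with the following properties.*

1. *Each $|V_i|=n+o(n)$, and $o(n^2)$ edges between different parts are blue.*
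2. *All but at most $C$ vertices are **typical**, meaning that they have at most $n/(2m)$ blue neighbors outside their own part.*

We will use two immediate consequences.

**(S)** Suppose each $V_i$ contains a family of $\Omega(n)$ disjoint sets of bounded size. Choose a fixed number of members of each family uniformly at random, independently for different $i$. With probability $1-o(1)$, all edges between chosen sets in different parts are red. This follows from property 1 and the union bound.

**(T)** Any set of at most $m$ typical vertices in one part is completely red to a red $K_{k-1}(m)$ in the other parts. Indeed, it has $\Omega(n)$ common red neighbors in each other part, and (S) applies.

*Proof of Lemma 5.* Assume $k\ge2$, as the case $k=1$ is trivial. Any $n+r(K_m,K_c)$ vertices contain a blue $L_n$, found one component at a time. Hence
$$\text{every blue }K_a\text{ has at most }n+O(1)\text{ common blue neighbors.}\tag{1}$$
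Put $r_0=r(K_m,K_a)$. Every set of $r_0$ vertices contains a blue $K_a$.

*Property 1.* We follow the counting argument of Nikiforov and Rousseau [10], also used in [8]. The standard facts about regular pairs are in [6].

Fix $\delta>0$. Take an $\varepsilon$-regular partition with $M\ge1/\varepsilon$ clusters, where $\varepsilon$ is small in terms of $\delta,m,a$. Let $b_{ij}$ be the blue density between clusters $i$ and $j$.

At least a $1/\binom{r_0}{a}$ fraction of the $a$-sets in each cluster are blue cliques. Suppose $(i,j)$ is regular. By the intersection property of regular pairs, a random blue $K_a$ in cluster $i$ is completely blue to an expected fraction at least $b_{ij}^a-\delta$ of cluster $j$. Averaging over $i$ and using (1) gives
$$M^{-2}\sum b_{ij}^a\le 1/k+O(\delta),\tag{2}$$
where the sum is over ordered regular pairs.

By the embedding lemma, the regular pairs with $b_{ij}\le1-\delta$ form a $K_{k+1}$-free graph. By Turán's theorem, at least $(1/k-O(\delta))M^2$ ordered regular pairs have $b_{ij}>1-\delta$. By (2), there are at most $(1/k+O(\delta))M^2$ such pairs, and the other regular pairs contribute $O(\delta)$ to the left side of (2). By Jensen's inequality, the densities of those other pairs sum to $O(\delta^{1/a})M^2$. As $\delta$ is arbitrary,
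$$e(R)\ge(1-1/k-o(1))N^2/2.$$

By the Erdős–Simonovits stability theorem [12], a $G$-free graph with this many edges becomes $k$-partite after deleting $o(N^2)$ edges. Choose $V_1,\dots,V_k$ to maximize the number of red edges between parts. That number is at least $(1-1/k-o(1))N^2/2$, out of $(N^2-\sum|V_i|^2)/2$ pairs. Property 1 follows. By maximality, each vertex has at least as many red neighbors in every other part as in its own.

*Property 2.* We use the following fact. Among $M=\lceil2j/\theta\rceil$ subsets of density at least $\theta$ in a finite set, some $j$ have an intersection of density at least $(\theta/2)^j$. Indeed, by convexity the average density is at least $\binom{\theta M}{j}/\binom Mj$.

Put $\gamma=1/(2mk)$ and $\eta=(\gamma/2)^{r_0}/(4a)$.

Suppose $\lceil4m/\eta^k\rceil$ vertices have more than $\eta n$ red neighbors in their own part, and hence in every part. Apply the fact to the sets $\prod_i(N_R(v)\cap V_i)$, which have density at least $\eta^k/2$ in $\prod_iV_i$. Some $m$ of these vertices have $\Omega(n)$ common red neighbors in each part. Then (S) gives a red $K_{k+1}(m)$, a contradiction.

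Suppose next that $\lceil2r_0/\gamma\rceil$ atypical vertices of $V_i$ each have at most $\eta n$ red neighbors in $V_i$. The number of vertices outside $V_i$ is between $n/2$ and $kn$. So some $r_0$ of these vertices have at least $(\gamma/2)^{r_0}n/2=2a\eta n$ common blue neighbors outside $V_i$. They contain a blue $K_a$ with at least
$$|V_i|-a-a\eta n+2a\eta n=n+a\eta n-o(n)$$
common blue neighbors, contradicting (1).

Thus $C=\lceil4m/\eta^k\rceil+k\lceil2r_0/\gamma\rceil$ works. ∎

## 4. Sufficiency in Theorems 1–3

The next theorem holds for every surplus. The idea of finding many identically attached subgraphs when long paths are excluded goes back to Simonovits [13] in Turán theory.

**Theorem 6.** *Suppose that*
$$G\subseteq P_m+K_{k-1}(m)\tag{3}$$
*and that counterexamples exist for infinitely many $n$. Then there are petals $Q_1,\dots,Q_k$ over a set $X$ such that $G\not\subseteq[Q_1,\dots,Q_k]$ and*
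$$\sum_{i=1}^k\beta(Q_i)-(k-1)|X|\ge s.\tag{4}$$
*Each $Q_i$ has at most $q$ vertices, where $q$ is computable from $m,k,a$.*

*Proof.* Take a large counterexample and apply Lemma 5. By (3) and (T), no red $P_m$ inside a part consists of typical vertices. So $R[V_i]$ has no path on $\lambda=(C+1)m$ vertices.

Take a depth-first search forest of each $R[V_i]$. Every red edge inside $V_i$ joins a vertex to one of its ancestors. We count a vertex among its own ancestors and descendants, and write $D(v)$ for the set of descendants of $v$. Each vertex has at most $\lambda$ ancestors. Hence the forest has at least $|V_i|/\lambda$ leaves (childless vertices), and
$$\sum_{v\in V_i}|D(v)|\le\lambda|V_i|,\qquad e(R[V_i])\le\lambda|V_i|.\tag{5}$$

**Step 1: many small pieces with few distinct boundaries.** Define
$$w(x)=(m+a)\,x\,2^{x^2+k\lambda x},\qquad q_0=1,\qquad q_{j+1}=4\lambda^2 2^\lambda q_j\,w(q_j),\qquad q=q_{2k\lambda}.$$
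Call a leaf *$j$-clean* if none of its ancestors $v$ satisfies $q_j<|D(v)|\le q_{j+1}$.

A leaf fails to be $j$-clean for at most $\lambda$ values of $j$. So the fractions of leaves in $V_i$ that are not $j$-clean, summed over all $i$ and all $0\le j<2k\lambda$, total at most $k\lambda$. Hence, for some such $j$, at least half the leaves in every part are $j$-clean. Fix this $j$ and write $w=w(q_j)$.

For each $j$-clean leaf, take its highest ancestor $v$ with $|D(v)|\le q_j$, and call $D(v)$ a *piece*. Pieces are connected in red, and distinct pieces are disjoint. There are at least $|V_i|/(2\lambda q_j)$ pieces in $V_i$.

The *boundary* of a piece is its set of red neighbors in the rest of $V_i$. It consists of proper ancestors of $v$. All of these have more than $q_{j+1}$ descendants, so no boundary meets a piece.

By (5), at most $\lambda|V_i|/q_{j+1}$ vertices of $V_i$ have more than $q_{j+1}$ descendants. Every nonempty boundary is a set of ancestors of one of them. So there are at most $1+2^\lambda\lambda|V_i|/q_{j+1}$ distinct boundaries in $V_i$.

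Group the pieces of $V_i$ into *bunches* of $w$ pieces with the same boundary, discarding fewer than $w$ pieces for each boundary. This discards at most $w+|V_i|/(4\lambda q_j)$ pieces. Each part therefore has $\Omega(n)$ bunches, all of bounded size.

**Step 2: choosing the petals.** Choose one bunch from each part, uniformly and independently. Let $X$ be the union of their boundaries, so that $|X|\le k\lambda$. By (S), with probability $1-o(1)$ all edges between the chosen bunches are red.

Let $E_i$ consist of $X\setminus V_i$ and the vertices of $V_i$ with more than $n/(4c)$ red neighbors in $V_i$. By (5), $|E_i|=O(1)$. Also, $E_i$ does not depend on the bunch chosen in $V_i$. A vertex with fewer than $\sqrt n$ blue neighbors in $V_i$ has a blue neighbor in fewer than $\sqrt n$ bunches of $V_i$. So, with probability $1-o(1)$, the following holds for every $i$:

$(*)$ Every vertex of $E_i$ with a blue neighbor in the chosen bunch of $V_i$ has at least $\sqrt n$ blue neighbors in $V_i$.

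Fix a choice with both properties. Each chosen piece, with its internal red edges and its red edges to $X$, is a petal over $X$. There are at most $q_j2^{q_j^2+k\lambda q_j}$ types of such petals. So the $i$th bunch contains $m+a$ copies of one petal $Q_i$. Thus $[Q_1,\dots,Q_k]\subseteq R$, and this graph does not contain $G$.

**Step 3: counting.** In these copies of $Q_i$, choose a spine $A$ attaining $\beta(Q_i)$. It has exactly $\beta(Q_i)$ red neighbors in $(V_i\cup X)\setminus A$. Its common blue neighborhood $W$ in $V_i\cup X$ therefore satisfies
$$|W|=|V_i\cup X|-a-\beta(Q_i).$$
In particular, $W$ contains all but $O(1)$ vertices of $V_i$.

We claim that $|W|\le n-1$. Suppose not. By $(*)$ and Ramsey's theorem, the boundedly many vertices of $W\cap E_i$ extend to disjoint blue copies of $K_c$ whose other vertices lie in $W\setminus E_i$. Embed a different component of $L_n$ in each clique, covering its vertex of $E_i$.

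There remain $n'=n-O(1)$ vertices of $L_n$ to embed. Any $n'$ unused vertices of $W$ span a red graph of maximum degree at most $n/(4c)$. The Sauer–Spencer theorem [11] says that two $n'$-vertex graphs can be placed edge-disjointly on the same vertex set if twice the product of their maximum degrees is less than $n'$. It applies here, so $W$ contains a blue $L_n$. Together with $A$, this gives a blue $H_n$, a contradiction.

Thus $|V_i\cup X|\le h-1+\beta(Q_i)$ for every $i$. Summing over $i$ gives
$$N+(k-1)|X|\le k(h-1)+\sum_i\beta(Q_i),$$
which is (4). ∎

*Proof of sufficiency in Theorems 1–3.* In each case the hypotheses imply (3). This is immediate for Theorem 3. For Theorems 1 and 2, use $Q=C_{m+a}$ over the empty set. It does not tile $\overline F$, it has $\beta(Q)\ge2$, and any $m$ vertices of $mQ$ span a disjoint union of paths.

Suppose goodness fails for infinitely many $n$. Take the petals from Theorem 6 and put $\Gamma=[Q_1,\dots,Q_k]$, so that $G\not\subseteq\Gamma$. Let $X_i$ be the set of vertices of $X$ with a neighbor in $Q_i$, and let $Y=\bigcap_iX_i$.

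If $Q_i$ tiles $\overline F$, the union of $a/|Q_i|$ copies of $Q_i$ is a spine, so $\beta(Q_i)\le|X_i|$. Hence, if $Q_2,\dots,Q_k$ all tile $\overline F$, then (4) gives
$$s\le\beta(Q_1)-\sum_{i\ge2}|X\setminus X_i|\le\beta(Q_1)-|X_1\setminus Y|.\tag{6}$$
If $Q_1$ tiles $\overline F$ as well, then (6) gives $|Y|\ge s$.

*Theorem 1.* Since $mQ_i+K_{k-1}(m)\subseteq\Gamma$, every $Q_i$ tiles $\overline F$. So $Y$ contains a vertex. This vertex has at least $m$ neighbors on each side, giving $G\subseteq K_1+K_k(m)\subseteq\Gamma$, a contradiction.

*Theorem 3.* No $Q_i$ has an edge, so every $Q_i$ is a single vertex and tiles $\overline F$. Thus $|Y|\ge s$ and $G\subseteq\overline{K_s}+K_k(m)\subseteq\Gamma$, a contradiction.

*Theorem 2.* By (A), we may assume that $Q_2,\dots,Q_k$ tile $\overline F$. In particular, each of them has at most $a$ vertices.

Suppose $Y$ contains distinct vertices $u,v$. Each $Q_i$ contains a path from a neighbor of $u$ to a neighbor of $v$. So $\Gamma$ contains one of the graphs in (C), a contradiction.

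Hence $|Y|\le1$. Let $Q$ be the petal over $Y$ obtained from $Q_1$ by deleting its edges to $X\setminus Y$. By (6),
$$\beta(Q)\ge\beta(Q_1)-|X_1\setminus Y|\ge2.$$
Each side contains $m$ vertices adjacent to all of $Y$. So $S_m(Q)+K_{k-1}(m)\subseteq\Gamma$, contradicting (B).

*Decidability.* The arguments for Theorems 1 and 2 used only (3) and the conditions whose petals have at most $q$ vertices. These form a computable finite list of containments. By Section 2 they are also necessary. ∎

## 5. Undecidability

We reduce from Wang tilings. A finite tile set is *periodic* if it tiles some finite torus. We use two published results.

**Gurevich–Koryakov [5].** No algorithm halts on every finite tile set, accepts every periodic set, and rejects every set that does not tile the plane.

**Greenwell–Lovász [4].** Let $k\ge3$, and join two vectors in $[k]^r$ when they differ in every coordinate. Every proper $k$-coloring of this graph has the form $x\mapsto\pi(x_j)$, for some coordinate $j$ and permutation $\pi$.

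### 5.1 Encoding tilings by forbidden subgraphs

Undecidability of local constraints on graphs is a known phenomenon; see Winkler [14]. We need the following form.

**Lemma 7.** *Fix $d,g\ge3$. From a tile set $\tau$ one can compute a finite family $\mathcal B$ of connected $(d+1)$-colorable graphs, each with an edge, that includes $K_{1,d+1},C_3,\dots,C_g$ and has these properties.*

1. *If $\tau$ is periodic, there is a nonempty finite $d$-regular $\mathcal B$-free graph.*
2. *If there is a nonempty, possibly infinite, $d$-regular $\mathcal B$-free graph, then $\tau$ tiles the plane.*

*Proof.* Fix a finite 3-edge-connected $d$-regular graph of girth greater than $g$. A large random $d$-regular graph has these properties with positive probability [15]. Let $b>g$ be its order. Delete one edge and call the result a *bead*. A bead is connected and bridgeless. Its two vertices of degree $d-1$ are its *ends*.

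An *$\ell$-chain* between two vertices consists of $\ell$ disjoint beads and $\ell+1$ further edges. These edges connect the first vertex, the beads, and the second vertex in series, using each end once. A *node* is a vertex on no cycle of length at most $b$.

Number the tiles $1,\dots,|\tau|$. A *cell of type $i$* is a tuple $(i;v_1,v_2,v_3,v_4)$ in which each $v_j$ is a node joined to $v_{j+1}$ by a $(b+4i+j)$-chain. Here $1\le j\le4$ and $v_5=v_1$. Consider the following rules.

* **(R1)** Every vertex is within distance $b(b+4|\tau|+4)$ of a node of a cell.
* **(R2)** For each cell $\sigma=(i;v_1,\dots,v_4)$, there is exactly one cell $\mathrm E\sigma$ whose third node is adjacent to $v_1$, and exactly one cell $\mathrm N\sigma$ whose fourth node is adjacent to $v_2$. Their tiles fit to the east and to the north of tile $i$, respectively.
* **(R3)** For each cell $\sigma$, the cells $\mathrm{EN}\sigma$ and $\mathrm{NE}\sigma$ are defined and equal.

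Suppose a nonempty graph obeys the rules. It has a cell $\sigma$. Placing the tile of $\mathrm E^x\mathrm N^y\sigma$ at $(x,y)$ tiles a quadrant. By compactness, $\tau$ tiles the plane.

Conversely, suppose $\tau$ tiles a torus. For each square, carrying tile $i$ say, take four vertices $v_1,\dots,v_4$. Join $v_j$ to $v_{j+1}$ by new $(b+4i+j)$-chains, using $d-2$ parallel chains for $j=1,3$ and one chain for $j=2,4$. Add an edge from $v_1$ to the third vertex of the square to the east. Add an edge from $v_2$ to the fourth vertex of the square to the north. These added edges form a matching, and the resulting graph is $d$-regular.

Any cycle not inside an inserted bead traverses a whole chain, so it has length greater than $b$. Thus the girth exceeds $g$, and the nodes are exactly the vertices $v_j$. Every edge of a bead lies on a cycle of length at most $b$, so the only copies of the bead are the inserted ones. Consequently the chains between nodes are the inserted chains, and the cells are exactly the squares. All three rules hold.

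It remains to express the rules by forbidden subgraphs. Regard a rule about a cell as a rule at its first node. There is a computable $\rho$ such that the validity of the rules at a vertex $v$ depends only on its *ball*: the rooted graph formed by the edges with an end at distance less than $\rho$ from $v$.

List the connected rooted graphs of maximum degree $d$ in which every vertex at distance less than $\rho$ from the root has degree $d$, and every edge has such an end. There are finitely many. By induction on the distance from the root, any copy of one of them in a $d$-regular graph is the entire ball of the image of the root.

Let $\mathcal B$ consist of the listed graphs in which a rule fails at the root, together with $K_{1,d+1},C_3,\dots,C_g$. A $d$-regular graph is $\mathcal B$-free exactly when it obeys the rules and has girth greater than $g$. ∎

### 5.2 Encoding a family by one graph

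**Lemma 8.** *Let $d\ge3$, $k=d+1$ and $s\ge1$. Let $D_1,\dots,D_r$ be $k$-colorable graphs, each containing $s$ disjoint edges, with $D_1=K_{s,s+d}$. One can construct a connected graph $G$, of some order $m$, with $\chi(G)=k+1$, $s(G)=s$ and the following properties.*

* **(a)** *For each $j$, there is a partition of $V(G)$ into $k-1$ independent sets and one set inducing $D_j$ together with isolated vertices.*
* **(b)** *$G\subseteq mK_2+mK_2+K_{k-2}(m)$.*
* **(c)** *If $\Delta(J)\le d$ and $J$ contains none of $D_1,\dots,D_r$, then $G\not\subseteq J+K_{k-1}(M)$ for every $M$.*

*Proof.* Let $D_0$ be a matching with $2s$ edges, and fix a proper $k$-coloring $c_j$ of each $D_j$. Every vertex $v$ of $G$ will have a label $(x_0(v),\dots,x_r(v))\in[k]^{r+1}$.

Start with $k(d+s)$ vertices of each label, and add disjoint copies of $D_0,\dots,D_r$. For $v\in D_j$, set $x_i(v)=c_j(v)$ when $i\ne j$, and set $x_j(v)=1$. As an exception, set $x_0(v)=2$ on the ends of $s$ of the edges of $D_0$. Keep the edges of every $D_j$, and also join any two vertices whose labels differ in every coordinate.

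Any two vertices have a common neighbor, so $G$ is connected. Under the coloring $x_j$, the monochromatic edges are exactly those of $D_j$. This proves (a) and (b).

*Claim.* Suppose $|Z|<s$ and $\varphi$ is a $k$-coloring of $G-Z$ in which each class induces maximum degree at most $d$. Then $\varphi=\pi\circ x_j$ for some $j$ and some permutation $\pi$.

More than $kd$ vertices of each label $x$ remain, so some color $f(x)$ occurs on at least $d+1$ of them. If $x$ and $y$ differ in every coordinate, the degree bound gives $f(x)\ne f(y)$. By the Greenwell–Lovász theorem, $f(x)=\pi(x_j)$ for some $j$ and $\pi$.

Now take any $v\notin Z$ and any $i\ne x_j(v)$. Some label $y$ with $y_j=i$ differs from the label of $v$ in every coordinate. So $v$ has at least $d+1$ neighbors of color $\pi(i)$, and $\varphi(v)\ne\pi(i)$. This proves the claim.

For $|Z|<s$, every $D_j-Z$ has an edge. By the claim, $G-Z$ has no proper $k$-coloring. On the other hand, (a) with $j=1$ shows that deleting a suitable independent $s$-set makes $G$ $k$-colorable. Hence $\chi(G)=k+1$ and $s(G)=s$.

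Finally, an embedding of $G$ in $J+K_{k-1}(M)$ gives a coloring as in the claim, with $Z=\emptyset$ and with edges in only one class. Thus $j\ne0$ and $D_j\subseteq J$. This proves (c). ∎

### 5.3 Proof of Theorem 4

Here $H_n=F+\overline{K_n}$, $k=d+1$ and $s=s_d(F)$. Fix a spine $A^*$ in the infinite $d$-regular tree $T_d$ with $|\partial A^*|=s$.

Root $T_d$ anywhere. Let $x$ be a deepest vertex of $A^*$, and let $y$ be a child of $x$. Then $y\in\partial A^*$, and $x$ is its only neighbor in $A^*$. Choose $\rho_0$ so that $A^*\cup\partial A^*$ lies within distance $\rho_0$ of $x$. Put $g=\max\{2\rho_0+1,\ a(d+1)\}$.

Given a tile set $\tau$, obtain $\mathcal B$ from Lemma 7. Apply Lemma 8 to the following graphs:

* $D_1=K_{s,s+d}$;
* the spider $D_2$ with $s+d$ legs of length two;
* the graphs $sB$ for $B\in\mathcal B$.

This produces $G$. By the Gurevich–Koryakov theorem, it suffices to prove the next two statements.

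**If $\tau$ is periodic, then $H_n$ fails to be $G$-good for infinitely many $n$.**

Taking disjoint copies in Lemma 7(1) gives arbitrarily large $d$-regular $\mathcal B$-free graphs $J$. Choose $n$ so that $|J|=h-1+s$.

For a spine $A$ in $J$, the set $A\cup\partial A$ has at most $a(d+1)\le g$ vertices, so it induces a forest. Embed this forest in $T_d$ as an induced subgraph. Vertices of $A$ already have degree $d$, so the image of $A$ is a spine with exactly $|\partial A|$ neighbors. Hence $|\partial A|\ge s$, and $J$ is safe.

The graph $J$ contains no $D_j$, because it is $\mathcal B$-free and $D_1,D_2$ have maximum degree greater than $d$. By Lemma 8(c), the red graph $J+K_{k-1}(h-1)$ is a counterexample.

**If $H_n$ fails to be $G$-good for infinitely many $n$, then $\tau$ tiles the plane.**

Apply Lemma 5 to a sequence of counterexamples. Passing to subsequences, we may assume that each quantity considered below is either $o(n)$ or $\Omega(n)$.

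By (T) and Lemma 8(a), the typical vertices of a part span no red $sB$ with $B\in\mathcal B$. For each part and each $B$, take a maximal family of disjoint red copies of $B$ among these vertices. Let $X$ consist of the vertices of all these copies and all atypical vertices. Then $|X|=O(1)$. Writing $U_i=V_i\setminus X$, each $R[U_i]$ is $\mathcal B$-free. In particular, it has maximum degree at most $d$ and girth greater than $g$.

If two of these graphs had $\Omega(n)$ edges, both would have matchings of size $\Omega(n)$. Then (S) and Lemma 8(b) would give a red $G$. So we may assume $e(R[U_i])=o(n)$ for every $i\ge2$.

For $i\ge2$, choose a set $W_i$ of $\Omega(n)$ isolated vertices of $R[U_i]$ with the same red neighborhood $X_i$ in $X$. Any $a$ of them form a spine, so $|U_i|+|X\setminus X_i|\le h-1$. Put $Y=\bigcap_{i\ge2}X_i$. Every vertex outside $U_1\cup Y$ lies in some $U_i\cup(X\setminus X_i)$ with $i\ge2$. Hence $|U_1\cup Y|\ge h-1+s$. Since there is no blue $H_n$,
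$$\text{every spine }A\text{ in }R[U_1]\text{ has at least }s\text{ red neighbors in }(U_1\cup Y)\setminus A.\tag{7}$$
We now show that three kinds of vertices in $U_1$ are rare.

*(i) Only $o(n)$ vertices are isolated in $R[U_1]$.* Otherwise $\Omega(n)$ of them have the same red neighborhood in $Y$. By (7), this neighborhood has at least $s$ vertices. Applying (S) to these isolated vertices and to $W_2,\dots,W_k$ gives a red $\overline{K_s}+K_k(m)$, which contains $G$.

*(ii) The set $P$ of vertices of $U_1$ with a red neighbor in $Y$ has size $o(n)$.* Otherwise, by (i) and the degree bound, there is a vertex $z\in Y$ and there are $\Omega(n)$ disjoint red edges in $U_1$, each with an end red to $z$. Apply (S) to these edges and to $W_2,\dots,W_k$. This gives a red join of $K_{k-1}(m)$ with a spider having $m$ legs of length two. By Lemma 8(a) with $j=2$, it contains $G$.

*(iii) Only $o(n)$ vertices have degree less than $d$ in $R[U_1]$.* Suppose there are $\Omega(n)$. Starting from $R[U_1]$, repeatedly add an edge between two vertices of degree less than $d$ whose current distance is at least $g$. Let $R^+$ be the graph obtained when this is no longer possible. It has maximum degree at most $d$ and girth greater than $g$. Its vertices of degree less than $d$ are pairwise within distance $g$, so there are $O(1)$ of them. Therefore $\Omega(n)$ edges were added.

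In $R^+$, only $o(n)$ vertices lie within distance $\rho_0$ of $P$ or of a vertex of degree less than $d$. Choose an added edge $x'y'$ with $x'$ not among them. The radius-$\rho_0$ neighborhood of $x$ in $T_d$ is isomorphic to that of $x'$ in $R^+$, by a map sending $x,y$ to $x',y'$.

The image $A$ of $A^*$ is a spine in $R^+$, and hence in $R[U_1]$. It has $s$ neighbors in $R^+$. One of them is $y'$, which is not a neighbor of $A$ in $R$. Also, $A$ has no red neighbor in $Y$, since it avoids $P$. This contradicts (7) and proves (iii).

By (iii) and the degree bound, the graphs $R[U_1]$ contain balls of arbitrarily large radius in which every vertex has degree $d$. By König's infinity lemma, there is a nonempty $d$-regular graph each of whose finite subgraphs occurs in some $R[U_1]$. This graph is $\mathcal B$-free. By Lemma 7(2), $\tau$ tiles the plane. ∎
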